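\documentclass[12pt]{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mr}{M}
\DeclareMathOperator{\id}{id}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathbf J}
\newcommand{\kk}{\Bbbk}
\newcommand{\X}{\mathcal X}
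\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\Auts}{\Aut_{\mathrm{super}}}
\newcommand{\freeprod}{\mathop{\mbox{\LARGE$\ast$}}}

\title[Automorphisms and units of the super Jordan plane]{Automorphisms and units of the super Jordan plane over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the automorphism group of the super Jordan plane $\B$ over an arbitrary field $\kk$. The decomposition $\Aut\B=\Inn\B\rtimes\Auts\B$, proved in characteristic zero by de Araujo, Bagio, Baltazar, Santana and Vinciguerra, holds if and only if $\operatorname{char}\kk\neq2$. In characteristic two the complement is larger by a group of translations. We also find the structure of the inner factor. With $\kappa=\max\{\aleph_0,|\kk|\}$, the group $\Inn\B$ is the free product of a free group of rank $\kappa$ and $\kappa$ copies of the additive group of $\kk[t]$. Moreover, $\Aut\B$ has a free quotient of rank $\kappa$ in which all locally finite automorphisms become trivial. Finally, we prove the conjecture of the same authors on the dimension of the square-zero loci of $\B$.
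\end{abstract}

\maketitle

\section{Introduction}

Describing the automorphism group of a noncommutative algebra involves two problems: finding the automorphisms modulo the inner ones, and finding the group of units. For a connected graded domain the second problem is trivial. An example is the Jordan plane
\[
\J=\kk\langle w,s\rangle/(sw-ws-w^2),
\]
whose automorphisms over any field $\kk$ are the maps
\begin{equation}\label{eq:rho}
\rho_{c,q}:\quad w\longmapsto cw,\quad s\longmapsto cs+q(w),
\qquad c\in\kk^\times,\quad q\in\kk[t];
\end{equation}
see \cite{Sh,BLO}.

Both problems are nontrivial for the \emph{super Jordan plane}
\[
\B=\kk\langle x,y\rangle/(x^2,\ y^2x-xy^2-xyx).
\]
Andruskiewitsch, Angiono and Heckenberger \cite{AAH} found this algebra as a Nichols algebra in characteristic zero. We use the same presentation over every field. The elements $w=xy+yx$ and $s=y^2$ generate a copy of $\J$. The algebra $\B$ is graded by $\deg x=\deg y=1$, and $\Auts\B$ denotes the group of automorphisms that preserve the resulting parity.

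Andruskiewitsch and Dumas \cite{AD} and Lu \cite{Lu} studied $\B$ in characteristic different from two. The former computed $\Auts\B$. The latter showed that $\B[w^{-1}]$ is a matrix algebra over a localized Weyl algebra. Recently, de Araujo, Bagio, Baltazar, Santana and Vinciguerra \cite[Theorem~A]{ABBSV} proved that
\begin{equation}\label{eq:old}
\Aut\B=\Inn\B\rtimes\Auts\B
\end{equation}
when $\operatorname{char}\kk=0$. Their proof relies on a characteristic-zero theorem of Cannings and Holland about rings of differential operators, and it does not describe the group $\Inn\B$. We remove the hypothesis on $\kk$ and determine the structure of both factors.

Let $\Gamma$ be the set of maps
\begin{equation}\label{eq:sigma}
\sigma_{p,\mu,\lambda}:\quad x\longmapsto\mu x,\qquad y\longmapsto\mu y+\lambda+p(w)x,
\end{equation}
where $p\in\kk[t]$, $\mu\in\kk^\times$, and $\lambda\in\kk$ satisfies $2\lambda=0$.

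\begin{thmA}
Over any field, $\Gamma$ is a subgroup of $\Aut\B$ and
\[
\Aut\B=\Inn\B\rtimes\Gamma .
\]
The super-automorphisms are the maps $\sigma_{p,\mu,0}$. Hence \eqref{eq:old} holds if and only if $\operatorname{char}\kk\neq2$. In characteristic two, $\Gamma\simeq(\kk,+)\rtimes\Auts\B$.
\end{thmA}

The remaining results are new in characteristic zero as well. Put
\[
\kappa=\max\{\aleph_0,|\kk|\}.
\]
A \emph{nil subspace} of $\B$ is a linear subspace consisting of nilpotent elements. A maximal nil subspace $L$ satisfies $L^2=0$, so $\Ad_{1+L}=\{\Ad_{1+a}:a\in L\}$ is an abelian subgroup of $\Inn\B$.

\begin{thmB}
Over any field, there are a free subgroup $F$ of $\Inn\B$ and a set $\mathcal R$ of representatives for the $\B^\times$-conjugacy classes of maximal nil subspaces such that
\[
\Inn\B=F*\freeprod_{L\in\mathcal R}\Ad_{1+L}.
\]
Each group $\Ad_{1+L}$ is isomorphic to $(\kk[t],+)$, and $\operatorname{rank}F=|\mathcal R|=\kappa$.
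\end{thmB}

Since $\B^\times\simeq\kk^\times\times\Inn\B$, this also gives the group of units up to isomorphism. The factor $F$ arises as the fundamental group of a graph; we do not list a basis for it. Its presence means that conjugations by unipotent elements do not generate $\Inn\B$. A stronger statement holds. Call an automorphism \emph{locally finite} if $\B$ is a union of finite-dimensional subspaces stable under it. Examples are the conjugates of elements of $\Gamma$, the automorphisms of finite order and, in characteristic zero, the exponentials of locally nilpotent derivations.

\begin{thmC}
Over any field, there is a homomorphism from $\Aut\B$ onto a free group of rank $\kappa$ that is trivial on every locally finite automorphism. It is nontrivial on conjugation by the unit
\[
g_0=1+y^2xy+y^2x(1+y^4)+wyxy+yx(wy^4-y^2+w).
\]
In particular, $\Ad_{g_0}$ is not a product of locally finite automorphisms.
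\end{thmC}

Our last result concerns the projective square-zero loci
\[
\overline{\mathcal Z}_m=\{[a]\in\PP(\B_{\leq2m+1}):a^2=0\}.
\]
The locus $\overline{\mathcal Z}_m$ contains $\PP(S_m)$, where $S_m$ is spanned by the monomials $x(yx)^jy^{2k}$ with $j+k\leq m$. It was conjectured in \cite[Conjecture~5.14]{ABBSV} that the two have the same dimension, and the case $m=1$ was computed there.

\begin{thmD}
Let $\kk$ be algebraically closed, of any characteristic. Then $\dim\overline{\mathcal Z}_m=\binom{m+2}{2}-1$ for all $m\geq0$, and $\PP(S_m)$ is the only irreducible component of this dimension. For $m\geq1$, the complement of $\PP(S_m)$ in $\overline{\mathcal Z}_m$ has dimension exactly $\binom{m+1}{2}$.
\end{thmD}

All the proofs use the embedding of $\B$ in $\Mr_2(\J)$ from \cite{ABBSV}. For Theorem~A we also follow that paper in reducing the problem to the freeness of a projective $\J$-module, and in the final reduction modulo $w$. The new step is Proposition~\ref{prop:free}, which proves freeness directly over any field. It begins by placing the module so that it meets $\kk[w]$, a device familiar from Stafford's work on the Weyl algebra \cite{St}.

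The embedding identifies $\Inn\B$ with the congruence subgroup of level $w$ in $\GL_2(\J)$, and we let this group act on two trees. The first comes from the total degree on $\J$ and yields the free product. The model for this argument is Serre's treatment of $\GL_2$ over the ring of an affine curve \cite[Chapter~II]{Se}. The second tree comes from the degree in $s$ and carries an action of all of $\Aut\B$. A version of Cohn's non-elementary matrix \cite{Co} produces cycles in the quotient graph. Here the precedents are the free quotients of $\SL_2$ over commutative polynomial rings found by Grunewald, Mennicke and Vaserstein \cite{GMV} and by Krsti\'c and McCool \cite{KM}. A phenomenon similar to Theorem~C was discovered for certain affine surfaces by Blanc and Dubouloz \cite{BD}.

Section~2 sets up the matrix model over an arbitrary field. Theorem~A is proved in Section~3, and Theorems~B and~C in Section~4. In Section~5 we prove Theorem~D by degenerating $\J$ to a commutative polynomial ring.

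\subsection*{Notations and Conventions}
The field $\kk$ is arbitrary except in Section~5. Algebra maps are $\kk$-linear and unital, and $\Ad_U(a)=UaU^{-1}$. The matrix units are denoted by $e_{ij}$, and an element of a ring is identified with the corresponding scalar matrix. Column vectors form right modules, on which matrices act from the left. A ring automorphism $\rho$ acts entrywise on vectors and matrices, and $\widetilde\rho$ denotes the resulting automorphism of the matrix ring.

\section{The Jordan plane and the matrix model}

\subsection{Jordan plane}
We have $\J=\kk[w][s;\delta]$ with $\delta=w^2\,d/dw$. Thus $\J$ is a Noetherian domain with basis $\{w^as^r:a,r\geq0\}$, and $\J^\times=\kk^\times$. The identities $sw=w(s+w)$ and $ws=(s-w)w$ give $w\J=\J w$, and $\J/w\J=\kk[s]$. A bar will denote reduction modulo $w$. We put
\[
K=\kk(w),\qquad R=K[s;\delta],\qquad D=\operatorname{Frac}\J,\qquad T=\Mr_2(\J).
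\]
The ring $R$ is a principal left and right ideal domain with $R^\times=K^\times$. It is the left and right Ore localization of $\J$ at $\kk[w]\setminus\{0\}$.

\subsection{Super Jordan plane}
The next two lemmas are \cite[Lemmas~4.7 and~4.8]{ABBSV}, where the characteristic is zero. We include proofs valid over any field.

\begin{lemma}\label{lem:model}
The assignments $x\mapsto we_{12}$ and $y\mapsto Y:=se_{12}+e_{21}$ define an isomorphism of $\B$ onto $\kk[Y]+wT$. It sends $xy+yx$ to $w$, $y^2$ to $s$, and the ideal $I=(x)$ onto $wT$.
\end{lemma}

\begin{proof}
The defining relations and the images of $xy+yx$ and $y^2$ are checked by multiplying matrices. The rules $xx\to0$ and $yyx\to xyy+xyx$ decrease words in the degree-lexicographic order with $x<y$. Hence $\B$ is spanned by the words $x^\epsilon(yx)^ay^b$ with $\epsilon\in\{0,1\}$. For $a\geq1$ and $r\geq0$,
\begin{equation}\label{eq:basis}
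\begin{aligned}
x(yx)^{a-1}y^{2r+1}&\longmapsto w^as^re_{11},&\qquad x(yx)^{a-1}y^{2r}&\longmapsto w^as^re_{12},\\
(yx)^ay^{2r+1}&\longmapsto w^as^re_{21},& (yx)^ay^{2r}&\longmapsto w^as^re_{22}.
\end{aligned}
\end{equation}
These words lie in $I$ and their images form a basis of $wT$. The remaining words are the powers of $y$, whose images are linearly independent modulo $wT$.
\end{proof}

From now on $\B$ is regarded as a subalgebra of $T$. By \eqref{eq:basis}, the element $w^as^re_{ij}$ with $a\geq1$ has degree $2(a+r)+i-j$ in $\B$. The even elements of $\B$ are those that are diagonal matrices.

\begin{lemma}\label{lem:extend}
Each $\varphi\in\Aut\B$ satisfies $\varphi(I)=I$ and has a unique extension to an automorphism of $T$.
\end{lemma}

\begin{proof}
The elements $\varphi^{\pm1}(x)$ are nilpotent and $\B/I\simeq\kk[y]$ is a domain, so $\varphi(I)=I$.

Left multiplication embeds $T$ in the endomorphism ring of the right $\B$-module $I$. We claim that this embedding is onto. Given an endomorphism $f$, write $f(w)=bw$ with $b\in T$. For $a\in I$ we have $aw=wa'$ with $a'\in I$. Then $f(a)w=f(w)a'=baw$, so $f(a)=ba$.

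Conjugating endomorphisms of $I$ by $\varphi$ therefore gives $\theta\in\Aut T$ with $\theta(b)\varphi(a)=\varphi(ba)$ for $b\in T$ and $a\in I$. This identity shows that $\theta$ extends $\varphi$. Any extension satisfies the same identity, so $\theta$ is unique.
\end{proof}

We use the same letter for an automorphism of $\B$ and its extension. Let
\[
G=\ker\bigl(\GL_2(\J)\longrightarrow\GL_2(\kk[s])\bigr).
\]
The elements of $G$ and their inverses lie in $1+I$. A unit of $\B$ is congruent to a nonzero scalar modulo $I$. Hence $\B^\times=\kk^\times\times G$.

\section{The automorphism group of \texorpdfstring{$\B$}{B}}

\subsection{Projective modules over the Jordan plane}
If $0\neq h\in\kk[w]$ generates a $\delta$-stable ideal of $\kk[w]$, then $h\J=\J h$, because $sh-hs=\delta(h)$. We need the following standard fact.

\begin{lemma}\label{lem:prime}
If $(h)\neq0$ is maximal among the proper $\delta$-stable ideals of $\kk[w]$, then $\J h$ is a prime ideal of $\J$.
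\end{lemma}

\begin{proof}
We have $\J/\J h=(\kk[w]/(h))[s;\delta]$. Consider an ideal of this ring that contains an element of degree $n\geq0$ in $s$. The coefficients of $s^n$ in its elements of degree at most $n$ form a nonzero ideal of $\kk[w]/(h)$. Taking commutators with $s$ shows that this ideal is $\delta$-stable, so it contains $1$. Thus every nonzero ideal of $\J/\J h$ contains a monic polynomial in $s$. A product of monic polynomials is nonzero.
\end{proof}

\begin{proposition}\label{prop:free}
Let $P$ be a right $\J$-module with $P\oplus P\simeq\J^2$. Suppose that $\psi:\J\to\End_\J(P)$ is an algebra isomorphism with $\psi(w)P=Pw$. Then $P$ is free on one element $v$, and there is a map $\rho=\rho_{c,q}$ as in \eqref{eq:rho} such that $\psi(a)v=v\rho(a)$ for all $a\in\J$.
\end{proposition}

\begin{proof}
\emph{Step 1: placing $P$ in $R$.}
The module $P$ is finitely generated and projective, so it embeds in $P\otimes_\J R$. The latter is free over the principal ideal domain $R$, and its rank is one. We may thus assume that $P\subseteq R$ and $PR=R$.

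Clearing right denominators in $1\in PR$ shows that $P\cap K\neq0$. Clearing left denominators in a set of generators gives $0\neq d\in\kk[w]$ with $dP\subseteq\J$. Hence $P\cap K$ is a nonzero fractional ideal of $\kk[w]$. After multiplying $P$ on the left by an element of $K^\times$, and changing $d$ accordingly, we have
\begin{equation}\label{eq:normal}
P\cap K=\kk[w],\qquad\text{and hence}\qquad\J\subseteq P.
\end{equation}
Every $\J$-linear map $P\to R$ extends uniquely to an $R$-linear map on $P\otimes_\J R=R$. We may therefore identify $\End_\J(P)$ and $\Hom_\J(P,\J)$ with
\[
\mathcal E=\{r\in R:rP\subseteq P\}\qquad\text{and}\qquad P^*=\{r\in R:rP\subseteq\J\}.
\]
The dual basis lemma gives $PP^*=\mathcal E$.

\smallskip
\emph{Step 2: $\mathcal E=\J$.}
Put $a=\psi(w)$ and $b=\psi(s)$, regarded as elements of $R$. From $aP=Pw$ we get $aR=aPR=PwR=R$, so $a\in K^\times$. Intersecting $aP=Pw$ with $K$ now gives $a\kk[w]=w\kk[w]$. Thus $a=cw$ with $c\in\kk^\times$, and $\mathcal E=\sum_j\kk[w]b^j$.

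For $r\in R$, the right $\J$-module $rP$ is finitely generated. Hence $hrP\subseteq\J\subseteq P$ for some nonzero $h\in\kk[w]$, that is, $hr\in\mathcal E$. It follows that $R=\sum_jKb^j$. The degree in $s$ of any nonzero element of $R$ is then a multiple of that of $b$, so $b=f_1s+f_0$ with $f_0,f_1\in K$. The relation $ba-ab=a^2$ gives $f_1=c$. Moreover, $f_0=b\cdot1-cs$ lies in $P\cap K=\kk[w]$. Therefore $\mathcal E=\J$ and $\psi=\rho_{c,q}$, where $q(w)=f_0$.

\smallskip
\emph{Step 3: $P=\J$.}
By Step~2 and \eqref{eq:normal}, $P$ is a $\J$-subbimodule of $R$, $P^*$ is a two-sided ideal of $\J$, and $PP^*=\J$. Consider the ideal
\[
\mathfrak a=\{f\in\kk[w]:Pf\subseteq\J\}
\]
of $\kk[w]$. It contains $d$, since $d\in P^*$. It is $\delta$-stable, since $P\delta(f)\subseteq Psf+Pfs$. Write $\mathfrak a=(h)$, and note that $Ph$ is a two-sided ideal of $\J$.

Suppose that $h$ is not constant, and choose $(h_1)\supseteq(h)$ maximal among proper $\delta$-stable ideals. Then $P^*(Ph)\subseteq\J h\subseteq\J h_1$. By Lemma~\ref{lem:prime}, either $Ph\subseteq\J h_1$ or $P^*\subseteq\J h_1$. In the first case $h/h_1\in\mathfrak a$, which is impossible. In the second case $h_1^{-1}\in PP^*h_1^{-1}\subseteq P\J=P$, which contradicts \eqref{eq:normal}. Hence $1\in\mathfrak a$ and $P=\J$. We take $v=1$.
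\end{proof}

\subsection{Automorphisms of \texorpdfstring{$\Mr_2(\J)$}{M2(J)}}

\begin{proposition}\label{prop:T}
If $\theta\in\Aut T$ preserves $wT$, then $\theta=\Ad_H\circ\,\widetilde\rho_{c,q}$ for some $H\in\GL_2(\J)$, $c\in\kk^\times$ and $q\in\kk[t]$.
\end{proposition}

\begin{proof}
Let $P=\theta(e_{11})\J^2$. Multiplication by $\theta(e_{21})$ maps $P$ isomorphically onto its complement $\theta(e_{22})\J^2$, so $P\oplus P\simeq\J^2$. The formula $\psi(a)=\theta(ae_{11})$ defines an isomorphism from $\J$ onto $\theta(e_{11})T\theta(e_{11})=\End_\J(P)$. Since $\theta(w)\J^2=\theta(wT)\J^2=w\J^2=\J^2w$, we have
\[
\psi(w)P=\theta(e_{11})\theta(w)\J^2=Pw.
\]
Take $v$ and $\rho$ from Proposition~\ref{prop:free}. The vectors $v_i=\theta(e_{i1})v$, $i=1,2$, form a basis of $\J^2$, so they are the columns of some $H\in\GL_2(\J)$. The matrix $\theta(ae_{ij})$ sends $v_j$ to $v_i\rho(a)$ and kills the other basis vector. Thus $\theta(ae_{ij})H=H\rho(a)e_{ij}$ for all $a$, $i$ and $j$.
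\end{proof}

\begin{lemma}\label{lem:Gamma}
Let $p,\mu,\lambda$ be as in \eqref{eq:sigma}, and put
\begin{equation}\label{eq:Crho}
C=\begin{pmatrix}1&\lambda\\0&\mu\end{pmatrix},\qquad
\rho(w)=\mu^2w,\qquad\rho(s)=\mu^2s+\lambda^2+\mu wp(w).
\end{equation}
Then $\Ad_C\circ\,\widetilde\rho$ restricts to an automorphism of $\B$ given by \eqref{eq:sigma}. The set $\Gamma$ is a group, with product
\begin{equation}\label{eq:law}
\sigma_{p,\mu,\lambda}\,\sigma_{p',\mu',\lambda'}
=\sigma_{\mu'p(t)+\mu p'(\mu^2t),\ \mu\mu',\ \mu'\lambda+\lambda'}.
\end{equation}
\end{lemma}

\begin{proof}
We have $Ce_{12}C^{-1}=\mu^{-1}e_{12}$. Since $2\lambda=0$, we also have
\[
(\lambda+\mu Y)\,C=\begin{pmatrix}\lambda&\mu^2s+\lambda^2\\ \mu&0\end{pmatrix}
=C\begin{pmatrix}0&\mu^2s+\lambda^2\\1&0\end{pmatrix}.
\]
Hence $\Ad_C\circ\,\widetilde\rho$ acts on $x$ and $y$ as in \eqref{eq:sigma}. It preserves $wT$ and maps $Y$ to $\lambda+\mu Y$ modulo $wT$, so it maps $\B=\kk[Y]+wT$ onto itself. It sends $w$ to $\mu^2w$, and \eqref{eq:law} follows by substitution. That formula shows that $\Gamma$ is closed under products and inverses.
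\end{proof}

\subsection{Proof of Theorem A}
Let $\varphi\in\Aut\B$. On $\B/I\simeq\kk[y]$ it induces a map $y\mapsto\mu y+\lambda$ with $\mu\in\kk^\times$ and $\lambda\in\kk$. By Lemma~\ref{lem:extend} and Proposition~\ref{prop:T}, $\varphi=\Ad_H\circ\,\widetilde\rho_{c,q}$. Reducing $\varphi(Y)^2=\varphi(s)$ modulo $w$ gives
\[
\mu^2s+\lambda^2+2\lambda\mu\overline Y=cs+q(0)\qquad\text{in }\Mr_2(\kk[s]).
\]
Hence $2\lambda=0$, $c=\mu^2$ and $q(0)=\lambda^2$. So $\rho_{c,q}$ has the form \eqref{eq:Crho} for some $p$, and $\varphi=\Ad_U\circ\,\sigma_{p,\mu,\lambda}$ with $U=HC^{-1}$.

The maps $\varphi$ and $\sigma_{p,\mu,\lambda}$ agree on $\B/I$, so $\overline U$ commutes with $\overline Y$. Comparing entries shows that the centralizer of $\overline Y$ in $\Mr_2(\kk[s])$ is $\kk[s]+\kk[s]\overline Y=\kk[\overline Y]$. This is a polynomial ring, so $\overline U\in\kk^\times$. After rescaling, $U\in G$. Therefore $\Aut\B=\Inn\B\cdot\Gamma$.

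Next, suppose that $\Ad_U=\sigma_{p,\mu,\lambda}$ on $\B$, where $U\in G$. The action on $\B/I$ gives $\mu=1$ and $\lambda=0$, so $C=1$. By uniqueness of the extension, $\Ad_U=\widetilde\rho$ on $T$. Then $U$ commutes with all $e_{ij}$, so $U\in\J^\times=\kk^\times$, and hence $U=1$. This proves that $\Inn\B\cap\Gamma=\{\id\}$. It also proves that
\begin{equation}\label{eq:G}
G\longrightarrow\Inn\B,\qquad U\longmapsto\Ad_U,
\end{equation}
is an isomorphism.

The maps $\sigma_{p,\mu,0}$ preserve parity. Conversely, suppose that $\Ad_U\circ\,\sigma_{p,\mu,\lambda}$ preserves parity, where $U\in G$. The action on $\B/I$ gives $\lambda=0$, so $\Ad_U$ preserves parity. The idempotent $\Ad_U(e_{11})=\Ad_U(we_{11})\Ad_U(w)^{-1}$ is then diagonal. It is congruent to $e_{11}$ modulo $w$, so it equals $e_{11}$. Thus $U$ is diagonal, and its diagonal entries are units congruent to $1$. Hence $U=1$.

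Finally, \eqref{eq:law} shows that $\sigma_{p,\mu,\lambda}\mapsto\sigma_{p,\mu,0}$ is a retraction of $\Gamma$ onto $\Auts\B$. Its kernel is isomorphic to $\{\lambda\in\kk:2\lambda=0\}$.\qed

\section{The group of inner automorphisms}

Throughout this section we identify $\Inn\B$ with $G$ by \eqref{eq:G}.

\subsection{Two trees}
Let a group $A$ act on a tree $\X$ without inverting an edge. We use three facts from \cite[I.5.4 and I.4.3]{Se}.
\begin{enumerate}[\rm(T1)]
\item If all edge stabilizers are trivial, then $A$ is the free product of a free group and the stabilizers of suitable representatives of the vertex orbits.
\item There is a surjection from $A$ onto the free group $\pi_1(A\backslash\X)$ whose kernel is generated by the vertex stabilizers. For any vertex $v$, a path from $v$ to $av$ projects to a cycle that represents the image of $a\in A$ in $H_1(A\backslash\X,\mathbb Z)$.
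\item A subgroup of $A$ with a bounded orbit fixes a vertex.
\end{enumerate}

Let $\nu_\tot$ be the total degree in $w$ and $s$ on $\J$, and let $\nu_s$ be the degree in $s$. Let $\nu$ be either of them. It extends to $D$ by $\nu(ab^{-1})=\nu(a)-\nu(b)$. Then $-\nu$ is a discrete valuation with ring $\cO=\{d\in D:\nu(d)\leq0\}$ and uniformizer $s^{-1}$.

Put $V=D^2$. A \emph{lattice} is the right $\cO$-span of a basis of $V$. The classes $[\Lambda]=\{\Lambda s^j:j\in\mathbb Z\}$ are the vertices of a tree, in which two classes are adjacent if they have representatives with $\Lambda s^{-1}\subsetneq\Lambda'\subsetneq\Lambda$. This is \cite[II.1.1]{Se}, where commutativity of the field is not needed. We denote the two trees by $\X_\tot$ and $\X_s$. In each of them, the lattices
\[
\Lambda_n=\{(a,b)^{\mathsf T}\in V:\nu(a)\leq n,\ \nu(b)\leq0\}
\]
give vertices $v_n=[\Lambda_n]$, with $v_n$ adjacent to $v_{n+1}$. Every lattice lies between $\Lambda_0s^{-N}$ and $\Lambda_0s^N$ for some $N$.

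\begin{lemma}\label{lem:noinv}
Let $\gamma(v)=H\rho(v)$ for $v\in V$, where $H\in\GL_2(\J)$ and $\rho\in\Aut\J$ preserves $\nu$. Then $\gamma$ acts on the tree of $\nu$ and inverts no edge. If $\gamma$ fixes $[\Lambda]$, then $\gamma\Lambda=\Lambda$.
\end{lemma}

\begin{proof}
The map $\gamma$ permutes the lattices, preserves $\J^2$, and satisfies $\gamma(\Lambda s^j)=\gamma(\Lambda)s^j$. Nonzero elements of $\J$ have nonnegative degree, so there is a least integer $j(\Lambda)$ with $\J^2\cap\Lambda s^{j(\Lambda)}\neq0$. We have $j(\gamma\Lambda)=j(\Lambda)$ and $j(\Lambda s^n)=j(\Lambda)-n$. Thus $\gamma\Lambda=\Lambda s^n$ implies $n=0$.

Suppose that $\Lambda s^{-1}\subsetneq\Lambda'\subsetneq\Lambda$, $\gamma\Lambda=\Lambda's^a$ and $\gamma\Lambda'=\Lambda s^b$. Applying $\gamma$ to the inclusions gives $b=a-1$. Then $\gamma^2\Lambda=\Lambda s^{2a-1}$, contrary to the first paragraph applied to $\gamma^2$.
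\end{proof}

In particular, $G$ acts on $\X_\tot$ without inversions. The maps $\rho_{c,q}$ preserve $\nu_s$, so $\Ad_H\circ\,\widetilde\rho_{c,q}\in\Aut\B$ acts on $\X_s$ through $v\mapsto H\rho_{c,q}(v)$. This is well defined: if $\Ad_H\circ\,\widetilde\rho_{c,q}=\id$, then $H$ commutes with all $e_{ij}$, so $H\in\kk^\times$ and $\rho_{c,q}=\id$. We obtain an action of $\Aut\B$ on $\X_s$ without inversions.

\subsection{Stabilizers in \texorpdfstring{$\X_\tot$}{the first tree}}
A \emph{line} is a one-dimensional right $D$-subspace of $V$. For a line $\ell$, put
\[
L_\ell=\{a\in wT:aV\subseteq\ell,\ a\ell=0\},\qquad U_\ell=1+L_\ell.
\]
Since $L_\ell^2=0$, the set $U_\ell$ is a subgroup of $G$ isomorphic to $(L_\ell,+)$. For $g\in G$ we have $gL_\ell g^{-1}=L_{g\ell}$. The argument for the next lemma is essentially that of \cite[Propositions~5.8 and~5.9]{ABBSV}.

\begin{lemma}\label{lem:nil}
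The spaces $L_\ell$ have dimension $\aleph_0$ and meet pairwise in zero. Every nil subspace of $\B$ lies in one of them. Hence they are the maximal nil subspaces.
\end{lemma}

\begin{proof}
By the Ore conditions, there are a nonzero column $v\in\ell\cap\J^2$ and a nonzero row $v'$ over $\J$ with $v'v=0$. The map $a\mapsto vwav'$ embeds $\J$ in $L_\ell$. Since $\dim T=\aleph_0$, this gives the dimension.

A nonzero nilpotent $a\in\B$ lies in $I=wT$. Its image and its kernel in $V$ are the same line $\ell(a)$, and this is the only line $\ell$ with $a\in L_\ell$. Let $a,b$ be nonzero nilpotents with $\ell(a)\neq\ell(b)$. If $(a+b)v=0$, then $av=-bv\in\ell(a)\cap\ell(b)=0$, and so $v\in\ell(a)\cap\ell(b)=0$. Thus $a+b$ is not nilpotent.
\end{proof}

\begin{lemma}\label{lem:vertex}
The stabilizer in $G$ of any vertex of $\X_\tot$ is contained in some $U_\ell$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a lattice and let $\mathcal N=\{a\in wT:a\Lambda\subseteq\Lambda\}$. This is a linear subspace closed under multiplication. By Lemma~\ref{lem:noinv}, the stabilizer of $[\Lambda]$ lies in $1+\mathcal N$.

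If $\Lambda_0s^{-N}\subseteq\Lambda\subseteq\Lambda_0s^N$, then all entries of elements of $\mathcal N$ have total degree at most $2N$. On the other hand, if $a\in\mathcal N$ then $a^n\in w^nT$, so the nonzero entries of $a^n$ have total degree at least $n$. Hence $a^{2N+1}=0$. Thus $\mathcal N$ is a nil subspace, and Lemma~\ref{lem:nil} applies.
\end{proof}

For a line $\ell$, let $\X_\ell\subseteq\X_\tot$ be the union of the fixed subgraphs of the nontrivial elements of $U_\ell$.

\begin{lemma}\label{lem:cusp}
The $\X_\ell$ are pairwise disjoint nonempty subtrees, and $g\X_\ell=\X_{g\ell}$ for $g\in G$. The stabilizer of $\X_\ell$ in $G$ is $U_\ell$.
\end{lemma}

\begin{proof}
Choose a basis $u_1,u_2$ of $V$ with $u_1\in\ell$. Let $g\in G$ satisfy $g\ell=\ell$, and write $gu_1=u_1d_1$ and $gu_2=u_1d+u_2d_2$. Consider the nonzero right $\J$-modules
\[
A_1=\{a\in D:u_1a\in\J^2\},\qquad
A_2=\{b\in D:u_1a+u_2b\in\J^2\text{ for some }a\in D\}.
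\]
For each $i$ there is $c_i\in D^\times$ with $c_iA_i\subseteq\J$. For $A_1$, take a nonzero coordinate of $u_1$. For $A_2$, which is finitely generated, take a common left denominator. So $\nu_\tot$ attains a minimum on $A_i\setminus\{0\}$. Since $g\J^2=\J^2$, we have $d_iA_i=A_i$, and therefore $\nu_\tot(d_i)=0$. It follows that
\begin{equation}\label{eq:ray}
g\ \text{ fixes the lattice }\ u_1s^n\cO+u_2\cO\ \text{ for all large }n.
\end{equation}

By \eqref{eq:ray} and Lemma~\ref{lem:vertex}, $g-1$ is nilpotent. It preserves $\ell$, so it kills $\ell$, and hence $g\in U_\ell$. Thus $U_\ell$ is the stabilizer of $\ell$ in $G$.

By \eqref{eq:ray}, the fixed subtrees of any two elements of $U_\ell$ meet. Hence $\X_\ell$ is a nonempty subtree. Disjointness follows from Lemma~\ref{lem:vertex}, because distinct groups $U_\ell$ intersect trivially. The identity $gU_\ell g^{-1}=U_{g\ell}$ gives $g\X_\ell=\X_{g\ell}$. Consequently, $\X_\ell$ and $\ell$ have the same stabilizer.
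\end{proof}

\subsection{Cycles in the quotient of \texorpdfstring{$\X_s$}{the second tree}}
We now take $\nu=\nu_s$ and study the graph $\mathcal Q=(\Aut\B)\backslash\X_s$. Define the \emph{height} of a vertex $[\Lambda]$ to be
\[
\min\{j:R^2\cap\Lambda s^j\text{ spans }V\text{ over }D\}-\min\{j:R^2\cap\Lambda s^j\neq0\}.
\]
The height is invariant under $\GL_2(R)$ and under the maps $\rho_{c,q}$, so it is defined on the vertices of $\mathcal Q$. For $n\geq0$, the vertex $v_n$ has height $n$.

For $f\in R$, put $E(f)=1+fe_{12}$. This matrix fixes $v_n$ when $\nu_s(f)\leq n$. For $f\in\kk[s]$, let $\langle f\rangle$ denote the image of $E(f)v_1$ in $\mathcal Q$.

\begin{lemma}\label{lem:orbits}
If $\langle f\rangle=\langle f'\rangle$, then $f'(s)-\mu^{-1}f(\mu^2s+\lambda^2)$ has degree at most one for some $\mu\in\kk^\times$ and some $\lambda\in\kk$ with $2\lambda=0$.
\end{lemma}

\begin{proof}
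By Theorem~A, $E(f')v_1=g\,\sigma_{p,\mu,\lambda}\,E(f)v_1$ for some $g\in G$ and some $p,\mu,\lambda$. With $C$ and $\rho$ as in \eqref{eq:Crho}, the map $v\mapsto C\rho(v)$ fixes $\Lambda_1$ and conjugates $E(f)$ to $E(\mu^{-1}\rho(f))$. Hence the matrix
\[
E(-f')\,g\,E(\mu^{-1}\rho(f))\in\GL_2(\J)
\]
fixes $v_1$. By Lemma~\ref{lem:noinv} it preserves $\Lambda_1$, so its $(1,2)$-entry has degree at most one in $s$. Modulo $w$, this entry is $\mu^{-1}f(\mu^2s+\lambda^2)-f'(s)$.
\end{proof}

Let $u=E(sw^{-1})\in\GL_2(R)$. Using $wsw^{-1}=s-w$, we obtain the following analogue of Cohn's matrix:
\[
M:=u\,(1+w^2e_{21})\,u^{-1}
=\begin{pmatrix}1+sw&-s(s-w)\\ w^2&1-w(s-w)\end{pmatrix}.
\]
Its inverse is $2-M$, so $M\in\GL_2(\J)$. Since $\overline M=E(-s^2)$, the matrix
\begin{equation}\label{eq:g0}
ME(s^2)=\begin{pmatrix}1+sw&sw(1+s^2)\\ w^2&1+w(ws^2-s+w)\end{pmatrix}
\end{equation}
belongs to $G$. We have $xy=we_{11}$, $x=we_{12}$, $yxy=we_{21}$ and $yx=we_{22}$, so \eqref{eq:g0} is the element $g_0$ of Theorem~C.

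\begin{proposition}\label{prop:cycles}
The free group $\pi_1(\mathcal Q)$ has rank $\kappa$, and the image of $g_0$ in it is nontrivial.
\end{proposition}

\begin{proof}
We have $uv_1=v_1$, $Muv_0=uv_0$ and $Mv_2=g_0v_2$. Hence
\[
v_1,\quad uv_0,\quad Mv_1,\quad g_0v_2,\quad g_0v_1
\]
are the successive vertices of a path in $\X_s$. Their heights are $1,0,1,2,1$.

For $f\in\kk[s]$, translate this path by $E(f)$ and project it to $\mathcal Q$. Put $g_f=E(f)g_0E(-f)\in G$. Then
\[
E(f)Mv_1=g_fE(f-s^2)v_1,\qquad E(f)g_0v_1=g_fE(f)v_1.
\]
The projection is therefore a closed path $z_f$, and by (T2) it represents the image of $g_f$ in $H_1(\mathcal Q,\mathbb Z)$. Only the first two edges of $z_f$ have an endpoint of height zero. Their other endpoints are $\langle f\rangle$ and $\langle f-s^2\rangle$, respectively.

By Lemma~\ref{lem:orbits}, $\langle0\rangle\neq\langle-s^2\rangle$. So the first edge of $z_0$ is traversed exactly once, and $g_0$ has nonzero image in homology.

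Now consider the set
\[
\mathcal F=\{s^n+s^{n-1}+as^3:\ n\in\{8,12,16,\dots\},\ a\in\kk\},
\]
which has cardinality $\kappa$. We claim that the vertices $\langle f\rangle$ and $\langle f-s^2\rangle$, for $f\in\mathcal F$, are all distinct. Let $h,h'\in\mathcal F\cup(\mathcal F-s^2)$ satisfy $\langle h\rangle=\langle h'\rangle$, and take $\mu,\lambda$ from Lemma~\ref{lem:orbits}. Then $h$ and $h'$ have the same degree $n$. Since $4\mid n$ and $2\lambda=0$, the coefficients of $s^n$, $s^{n-1}$ and $s^{n-2}$ in $\mu^{-1}h(\mu^2s+\lambda^2)$ are
\[
\mu^{2n-1},\qquad\mu^{2n-3},\qquad\mu^{2n-5}\lambda^2.
\]
They must equal $1,1,0$, which gives $\mu=1$ and $\lambda=0$. Then $h-h'$ has degree at most one, so $h=h'$. This proves the claim.

Consequently, for $f\in\mathcal F$, the first edge of $z_f$ occurs exactly once in $z_f$ and does not occur in $z_{f'}$ for any other $f'\in\mathcal F$. These cycles are thus linearly independent in $H_1(\mathcal Q,\mathbb Z)$, and the rank is at least $\kappa$. It is at most $\kappa$ by (T2), since $|\Aut\B|\leq|\B|^2=\kappa$.
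\end{proof}

\begin{lemma}\label{lem:lf}
Every locally finite $\varphi\in\Aut\B$ fixes a vertex of $\X_s$.
\end{lemma}

\begin{proof}
For $n\in\mathbb Z$, write $\varphi^n=\Ad_{H_n}\circ\,\widetilde\rho_{c_n,q_n}$. The $(a,b)$-entry of $\varphi^n(we_{ij})$ is
\[
c_n\,(H_n)_{ai}\,w\,(H_n^{-1})_{jb}.
\]
By local finiteness, there is an $N$ such that all these entries have degree at most $N$ in $s$. Nonzero elements of $\J$ have nonnegative degree, so all entries of $H_n$ and $H_n^{-1}$ have degree at most $N$. Thus $\Lambda_0s^{-N}\subseteq H_n\Lambda_0\subseteq\Lambda_0s^N$. Since $\varphi^nv_0=[H_n\Lambda_0]$, the orbit of $v_0$ is bounded, and (T3) applies.
\end{proof}

\subsection{Proofs of Theorems B and C}

\begin{proof}[Proof of Theorem C]
By Proposition~\ref{prop:cycles} and Lemma~\ref{lem:lf}, the surjection $\Aut\B\to\pi_1(\mathcal Q)$ of (T2) has the required properties.
\end{proof}

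\begin{proof}[Proof of Theorem B]
Contract each subtree $\X_\ell$ of $\X_\tot$ to a point. By Lemma~\ref{lem:cusp}, the result is a tree on which $G$ acts without inversions, and the vertex obtained from $\X_\ell$ has stabilizer $U_\ell$. By Lemma~\ref{lem:vertex}, each vertex or edge of $\X_\tot$ with nontrivial stabilizer lies in some $\X_\ell$. So all other vertices, and all edges, of the new tree have trivial stabilizer. By (T1),
\[
G=F*\freeprod_{\ell}U_\ell,
\]
where $F$ is free and $\ell$ runs over suitable representatives of the $G$-orbits of lines. By Lemma~\ref{lem:nil}, these orbits correspond to the conjugacy classes of maximal nil subspaces, and $U_\ell\simeq(\kk[t],+)$.

There are at most $|D|=\kappa$ orbits. For the reverse inequality, consider the lines spanned by $(1,f)^{\mathsf T}$ with $f\in\kk[s]$. Suppose that $g(1,f)^{\mathsf T}=(1,f')^{\mathsf T}d$ with $g\in G$ and $d\in D$. The first coordinate shows that $d\in\J$. Reduction modulo $w$ gives $\overline d=1$ and $f=f'$. Hence there are exactly $\kappa$ orbits.

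It remains to find the rank of $F$. The group $\Gamma$ fixes the vertex $v_1$ of $\X_s$, so by Theorem~A the map $G\to\pi_1(\mathcal Q)$ is surjective. For $a\in L_\ell$ we have $\Ad_{1+a}^n(b)=(1+na)b(1-na)$, so $\Ad_{1+a}$ is locally finite. Each $U_\ell$ therefore has trivial image, and $F$ maps onto $\pi_1(\mathcal Q)$. Thus $\kappa\leq\operatorname{rank}F\leq|G|\leq\kappa$.
\end{proof}

\begin{corollary}
The super Jordan planes over two fields have isomorphic groups of inner automorphisms if and only if the fields have the same characteristic and the same value of $\kappa$.
\end{corollary}

\begin{proof}
The space $\kk[t]$ has dimension $\kappa$ over the prime field, so the conditions are sufficient by Theorem~B. Conversely, $|\Inn\B|=\kappa$. An element of finite order in a free product is conjugate into a factor. Hence $\Inn\B$ has an element of prime order $r$ if and only if $r=\operatorname{char}\kk$.
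\end{proof}

\section{The dimension of the square-zero loci}

In this section $\kk$ is algebraically closed. For $n\geq0$, let $W_n\subseteq\J$ be the span of the monomials $w^{a+1}s^r$ with $a,r\geq0$ and $a+r\leq n$. Its dimension is $\binom{n+2}{2}$.

\subsection{Degeneration to the commutative plane}
For $m\geq1$, put
\[
\mathcal Y=\bigl\{([\alpha],[\beta],[\gamma])\in\PP(W_{m-1})\times\PP(W_m)\times\PP(W_{m-1}):\ \kk\alpha^2=\kk\beta\gamma\bigr\}.
\]

\begin{lemma}\label{lem:Y}
We have $\dim\mathcal Y\leq\binom{m+1}{2}-1$.
\end{lemma}

\begin{proof}
For $\varepsilon\in\kk$, let $\J_\varepsilon=\kk[w][s;\varepsilon\delta]$. These domains share the basis $\{w^as^r\}$, and their structure constants are polynomials in $\varepsilon$. Define $\mathcal Y_\varepsilon$ as $\mathcal Y$ was defined, using the product of $\J_\varepsilon$. The equation $\alpha^2\wedge\beta\gamma=0$ defines a closed subset of
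\[
\PP(W_{m-1})\times\PP(W_m)\times\PP(W_{m-1})\times\mathbb A^1
\]
whose fibre over $\varepsilon$ is $\mathcal Y_\varepsilon$. For $\varepsilon\neq0$, the isomorphism $\J_\varepsilon\to\J$ given by $w\mapsto w$ and $s\mapsto\varepsilon s$ preserves each $W_n$, so $\mathcal Y_\varepsilon\simeq\mathcal Y$. The fibre dimension of a proper morphism is upper semicontinuous on the base. Hence $\dim\mathcal Y\leq\dim\mathcal Y_0$.

Take a point of $\mathcal Y_0$, and let $h$ be a greatest common divisor of $\beta/w$ and $\gamma/w$ in $\J_0=\kk[w,s]$. By unique factorization, the point has the form
\[
([whab],\ [wha^2],\ [whb^2]).
\]
Let $d$ be the total degree of $h$ and put $n=m-d$. Then $n\geq1$, and the total degrees of $a$ and $b$ are at most $\lfloor n/2\rfloor$ and $\lfloor(n-1)/2\rfloor$, respectively. For fixed $d$, the triples $([h],[a],[b])$ therefore lie in a variety of dimension
\[
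\binom{d+2}{2}+\binom{\lfloor n/2\rfloor+2}{2}+\binom{\lfloor(n-1)/2\rfloor+2}{2}-3
=\binom{d+2}{2}+\Bigl\lfloor\frac{(n+2)^2}{4}\Bigr\rfloor-3.
\]
For $n\geq1$ we have $\lfloor(n+2)^2/4\rfloor\leq\binom{n+1}{2}+1$, and
\[
\binom{m+1}{2}-\binom{d+2}{2}=\sum_{i=2}^{n}(d+i)\geq\binom{n+1}{2}-1.
\]
So that dimension is at most $\binom{m+1}{2}-1$ for every $d$.
\end{proof}

\subsection{Proof of Theorem D}
Square-zero elements lie in $I$. For $m=0$ this gives $\overline{\mathcal Z}_0=\{[x]\}=\PP(S_0)$. Let $m\geq1$. By \eqref{eq:basis}, the space $I\cap\B_{\leq2m+1}$ consists of the matrices
\[
a=\begin{pmatrix}\alpha&\beta\\ \gamma&\eta\end{pmatrix},
\qquad\alpha,\gamma,\eta\in W_{m-1},\quad\beta\in W_m,
\]
and $S_m=W_me_{12}$. The equation $a^2=0$ implies
\begin{equation}\label{eq:square}
\alpha^2+\beta\gamma=0,\qquad\gamma\alpha+\eta\gamma=0,\qquad\gamma\beta+\eta^2=0.
\end{equation}
If $\beta=0$ or $\gamma=0$, then $\alpha=\eta=0$. Hence $\overline{\mathcal Z}_m\setminus\PP(S_m)$ is the union of $\PP(W_{m-1}e_{21})$, which has dimension $\binom{m+1}{2}-1$, and the open set $\Omega$ on which $\beta\neq0$ and $\gamma\neq0$.

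On $\Omega$ we also have $\alpha\neq0$, so $[a]\mapsto([\alpha],[\beta],[\gamma])$ is a morphism $\Omega\to\mathcal Y$. By \eqref{eq:square}, the points of the fibre through $[a]$ are represented by matrices
\[
\begin{pmatrix}t_1\alpha&t_2\beta\\ t_3\gamma&t_1\eta\end{pmatrix},
\qquad t_i\in\kk^\times,\quad t_1^2=t_2t_3.
\]
The fibres thus have dimension at most one, and Lemma~\ref{lem:Y} gives $\dim\Omega\leq\binom{m+1}{2}$.

Conversely, the square-zero matrices
\[
\gamma\begin{pmatrix}\lambda&-\lambda^2\\1&-\lambda\end{pmatrix},
\qquad0\neq\gamma\in W_{m-1},\quad\lambda\in\kk^\times,
\]
give an injective morphism $\PP(W_{m-1})\times\kk^\times\to\Omega$. Therefore $\overline{\mathcal Z}_m\setminus\PP(S_m)$ has dimension exactly $\binom{m+1}{2}$. The subspace $\PP(S_m)$ is closed and irreducible, and its dimension is $\binom{m+2}{2}-1=\binom{m+1}{2}+m$. Hence it is the unique component of maximal dimension.\qed

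\end{document}
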